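# Gaplessness and an exact random-singlet law for the S=1/2 antiferromagnetic–ferromagnetic random alternating spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the S=1/2 alternating Heisenberg chain whose strong bonds are ferromagnetic with probability $p$, using rigorous estimates on its loop representation. We prove that it is gapless for every $0<p<1$, so neither of the gapped concentration windows found in simulations exists. For $p\to0$ at fixed $p\ln(1/T)$ we prove the random-singlet law with all its constants,
$$\chi\simeq \frac{p}{3T\,[1+p\xi\ln(1/T)]^{2}},$$
where $\xi$ is the correlation length of the pure dimerized chain. The results hold at any dimerization, including the couplings used for (CH$_3$)$_2$CHNH$_3$Cu(Cl$_x$Br$_{1-x}$)$_3$.

## 1. Introduction

Bond disorder produces two characteristic low-temperature laws in antiferromagnetic (AFM) spin chains. The real-space renormalization group (RSRG) [1,2] predicts a random-singlet (RS) phase, with uniform susceptibility
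$$\chi\sim\frac1{T\ln^2(\Omega/T)}.\tag{1}$$
For chains that are gapped without disorder it also predicts a quantum Griffiths (QG) phase [3,4], with
$$\chi\sim T^{1/z-1}.\tag{2}$$
The method can be checked exactly in free-fermion chains [5], and its picture has been proved for the classical random-field Ising chain [6]. For Heisenberg chains, even the pure spin-1 gap was proved only recently [7], and we know of no proof of Eq. (1) in any regime.

Both laws have been invoked for (CH$_3$)$_2$CHNH$_3$Cu(Cl$_x$Br$_{1-x}$)$_3$ [8], in which AFM and ferromagnetic (FM) bonds are mixed. Hida [9] and Nakamura [10] modelled it by
$$H=\sum_{i=1}^{L}J_i\,\mathbf S_{2i-1}\cdot\mathbf S_{2i}+\sum_{i=1}^{L-1}\mathbf S_{2i}\cdot\mathbf S_{2i+1}.\tag{3}$$
The $J_i$ are independent, equal to $J_F<0$ with probability $p=x^2$ and to $J_A>1$ otherwise. For the compound, $J_A=-J_F=2$.

Hida argued from rare AFM clusters that $1/z\propto|\ln(1-p)|$ near $p=1$, and found $z=1$ numerically at $p\approx0.7$. Nakamura reported a gap for $p\ge0.75$. He placed the lower threshold below $0.025$ and suggested that it may vanish. Zhang, Xu, Ying and Dai [11] simulated the whole range. They found gapped phases for $p<0.02$ and $p>0.71$, and fitted Eq. (1) for $0.02<p<0.35$ and Eq. (2) for $0.35<p<0.7$. All these conclusions are numerical or heuristic.

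Here we prove that both gapped windows are absent, and that Hida's exponent is a rigorous bound at every $p$. Our main result, Theorem 3, derives Eq. (1) from Eq. (3) in the dilute limit and determines both its amplitude and $\Omega$. The physical picture is that of Hyman and Yang [4] and of doped dimerized chains [12]. What is new is the control of all errors, with no expansion in $1/J_A$.

## 2. Loop representation results

Put $M=\sum_jS^z_j$, $\beta=1/T$ and $\chi=\lim_{L\to\infty}\overline{\langle M^2\rangle}/(2LT)$, where the bar is the disorder average. All statements hold for both the upper and the lower limit. Positive constants $c,C$ may change from line to line.

Call $(2i-1,2i)$ a *dimer*, an FM dimer an *impurity*, and a maximal block of AFM dimers a *run*. Give each site a sign $\varepsilon_j=\pm1$ that changes across AFM bonds only. Successive impurities then have opposite signs.

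We use the standard loop representation [13]. After adding a constant to $H$,
$$e^{-tH}=\int\hat\omega\,\rho(d\omega),$$
where $\rho$ is a Poisson process of marks and $\hat\omega$ is their time-ordered product.

- An AFM bond of strength $K$ carries *bars*, acting as $\frac12-2\mathbf S\cdot\mathbf S'$, at rate $K/2$.
- An FM bond carries marks at rate $|J_F|$. Each is the spin exchange or the identity with probability $\frac12$, so its mean is the triplet projector.

Strands follow the site lines in the time direction $\varepsilon_j$ and jump across bars and exchanges. On the time circle they form loops $\gamma$, with winding numbers $w_\gamma=\sum_{(j,0)\in\gamma}\varepsilon_j$. Let $\mu\propto2^{\#\text{loops}}\rho$. The Gibbs law of $M$ is that of $\frac12\sum_\gamma\pm w_\gamma$ with independent signs, so
$$\langle M^2\rangle=\tfrac14\,\mu\Big(\sum_\gamma w_\gamma^2\Big).\tag{4}$$
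A mark changes the number of loops by at most one. Hence, given all other marks, prescribing zero or one mark in each of $v$ unit bond intervals has probability at least $e^{-Cv}$. We call this *finite energy*.

Inside a run, draw each dimer as one vertical line. Bars within dimers are *cuts* of these lines, and bars between dimers are *bridges*. The loops are the boundaries of the resulting clusters.

Let $\phi_B^0$ and $\phi_B^1$ be the free and wired random-cluster measures in a region $B$, with cluster weight $4$, bridge rate $1$ and cut rate $J_A/4$. "Increasing" means more bridges and fewer cuts. These measures satisfy the FKG inequality.

Our main external input is Theorem 1.5 of Ref. [14]. It states that when the ratio of bridge rate to cut rate is below the cluster weight, the free and wired infinite-volume measures coincide and two-point connection probabilities decay exponentially. Here the condition is $J_A>1$. Call this measure $\phi$, and define the correlation length $\xi\in(0,\infty)$ of the pure chain by
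$$\phi\big((0,0)\leftrightarrow(\ell,0)\big)=e^{-\ell/\xi+o(\ell)}.$$
FKG and reflection give $\phi((0,0)\leftrightarrow(\ell,t))\le e^{-\ell/\xi}$ for all $t$.

The FM bonds destroy planarity and FKG, but a comparison survives inside the runs.

**Lemma 1.** *Let $B$ be a rectangle in a run, or an annulus covering the time circle. Given the marks outside $B$, the law in $B$ lies stochastically between $\phi^0_B$ and $\phi^1_B$. Sides through which no strand can enter may be left free in $\phi_B^1$. The upper bound also holds in what remains of $B$ after some clusters have been revealed.*

*Proof.* In all three measures, the conditional intensity of a bridge is $\frac14$ or $1$, and that of a cut is $J_A/4$ or $J_A$.

Suppose a bridge joins, or a cut separates, two clusters of which one avoids the wired sides. The loops bounding that cluster meet no other cluster, whatever happens outside $B$. So the bridge merges two loops and has intensity $\frac14$, while the cut splits a loop and has intensity $J_A$.

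Suppose instead that the bridge closes, or the cut opens, a cycle in $B$. No loop crosses the cycle, so the intensities are $1$ and $J_A/4$. These are the inequalities required by Holley's criterion [15]. ∎

Let $D$ be a decreasing event in $B'\subset B$, and let $\eta$ be the $\phi^1_B$-probability that $B'$ is connected to the wired sides. Conditioning on the cluster of those sides gives
$$(1-\eta)\,\phi_B^0(D)\le\mu(D\mid\text{marks outside }B)\le\phi^0_B(D).\tag{5}$$

**Lemma 2.** *Let $B_r=[-r,r]^2$.*

*(a) $\phi^1_{B_r}(B_1\leftrightarrow\partial B_r)\le Ce^{-cr}$.*

*(b) Take $\ell$ dimers with wired end lines, for a time $t\ge\ell^2$ that is periodic or has free ends. A* crossing *is a cluster meeting both end lines. With $q=te^{-\ell/\xi+o(\ell)}$, a crossing exists with probability at most $q$, and none exists with probability at least $e^{-q}$.*

*(c) In a free rectangle of width $\ell$ whose height diverges with $\ell$, the midpoints of the end lines are connected with probability at least $e^{-\ell/\xi-o(\ell)}$.*

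*Proof.* (a) We adapt an argument of Alexander [16]. Divide the lines into unit cells. Let $E=\{B_r\leftrightarrow\partial B_{2r}\}$, so that $\phi(E)\le Ce^{-cr}$.

Under $\phi^1_{B_{4r}}$, consider the ring of cells along $\partial B_{3r}$. Let $X$ count the ring cells adjacent to the cluster of $\partial B_{4r}$ formed outside the ring. Since $\phi$ does not percolate, $X$ has mean $o(r)$. Giving each of these cells a cut and no bridge costs $e^{-CX}$. It disconnects $B_{2r}$ from the boundary, after which $E$ has probability at most $\phi(E)$. Thus
$$\phi^1_{B_{4r}}(E)\le o(1)/\delta+e^{C\delta r}\phi(E),$$
which tends to zero for small fixed $\delta$.

Fix a large $r$. A path of diameter $R$ produces $cR/r$ translates of $E$ in disjoint translates of $B_{4r}$. A Peierls sum gives (a).

(b) Let $B'$ lie between the lines $\delta\ell$ and $(1-\delta)\ell$ and have height $a\ell$. A crossing implies, for one of $O(t)$ time translates of $B'$, the following event $E$: the middle cell of the left side is connected in $B'$ to one of the other three sides. For large $a$,
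$$\phi(E)\le C\ell e^{-(1-2\delta)\ell/\xi}.$$
Enlarge $B'$ by $\delta\ell$ to $B$. Given the marks in $B'$, part (a) shows that $\partial B$ reaches $B'$ with probability at most $\frac12$. Hence $\phi^1_B(E)\le2\phi(E)$. Apply the union bound for the first claim and FKG for the second, and let $\delta\to0$.

(c) For fixed $k$, the probability of $(0,0)\leftrightarrow(k,0)$ in a large free box is close to its value under $\phi$. Chain such connections by FKG, at a constant cost for the two ends. Then let $k\to\infty$. ∎

We need one topological observation. Suppose two blocks of AFM dimers have no crossing and enclose an odd number of impurities. Let $U$ consist of:

- everything between the blocks;
- the clusters of the right block that touch its left end;
- the clusters of the left block that do not touch its left end.

Then $U$ is a union of loops, and at time $0$ it consists of whole dimers. AFM dimers have zero total sign and the impurities alternate, so
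$$\sum_{\gamma\subset U}w_\gamma=\pm2.\tag{6}$$
Different pairs of consecutive blocks give disjoint sets $U$.

We begin with the ground state. Set
$$\theta=\xi\ln\frac1{1-p}.$$

**Theorem 1.** *Let $0<p<1$ and fix an integer $S$. Almost surely, the lowest level with total spin at least $S$ lies within $L^{-1/\theta+o(1)}$ of the ground-state energy $E_0$.*

The ground state has spin $0$ or $1$ by the Lieb–Mattis theorem [17], so the chain is gapless. Since $S$ is arbitrary, this is not an effect of edge spins.

*Proof.* Call a run a *wall* if it has at least $\ell$ dimers, and use its first $\ell$ dimers as a block. The numbers of impurities between consecutive walls are independent and geometric. Each is odd with probability at least $\frac12$.

Take $\ell=\lfloor(1-\delta)\ln L/|\ln(1-p)|\rfloor$. By Borel–Cantelli, for all large $L$ there are $S$ pairs of consecutive walls that each enclose an odd number of impurities. If none of these blocks is crossed, Eq. (6) gives $\sum|w_\gamma|\ge2S$. By Lemmas 1 and 2(b),
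$$\mathrm{Prob}(|M|\ge S)\ge2^{-2L}\exp\big(-2S\beta e^{-\ell/\xi+o(\ell)}\big).$$
Let $\beta\to\infty$ at fixed $L$, and then let $\delta\to0$. ∎

We now turn to the susceptibility.

### I. All concentrations

**Theorem 2.** *For each $\delta>0$ there is $T_0>0$ such that, for all $0<p<1$ and $T<T_0$,*
$$\chi\ge\frac p9\,T^{(1+\delta)\theta-1}.$$
*In particular, $\chi$ diverges as $T\to0$ for $0<p<p_*=1-e^{-1/\xi}$. If $J_A\ge2$, then $p_*\ge\frac14$.*

*Proof.* Take $\ell=\lfloor(1+\delta)\xi\ln\beta\rfloor$. Walls have density $p(1-p)^\ell\ge pT^{(1+\delta)\theta}$ per dimer, and each block is crossed with probability $o(1)$. At least half of the consecutive pairs enclose an odd number of impurities. By Eqs. (4) and (6), each such uncrossed pair contributes at least $\frac12$ to $\langle M^2\rangle$. This gives the bound with prefactor $(\frac18-o(1))p$.

It remains to bound $\xi$. The following is a spin version of the parafermionic argument of Ref. [18]. Take the pure chain of $\ell$ dimers, with bond strengths $\mathcal J_j$ and $\mathcal J_0=\mathcal J_{2\ell}=0$. Put $\sigma_j=2S_j^z$, $\lambda=\frac95$ and
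$$O=\sum_jc_jO_j,\qquad O_j=\lambda^{-\sum_{i>j}\sigma_i}S_j^+ .$$
Here $c_1=1$, and $r_j=c_{j+1}/c_j$ equals $\frac65$ for odd $j$ and $\frac{10}9$ for even $j$.

The bond $(j,j+1)$ commutes with every $O_i$ except $O_j$ and $O_{j+1}$. A two-spin calculation gives $[H,O]=\frac12\sum_jc_jv_jO_j$, where
$$v_j=\mathcal J_j\sigma_{j+1}\big(1-r_j\lambda^{\sigma_{j+1}}\big)+\mathcal J_{j-1}\sigma_{j-1}\big(1-r_{j-1}^{-1}\lambda^{-\sigma_{j-1}}\big).$$
Inserting $\sigma_{j\pm1}=\pm1$ yields
$$v_j\ge\tfrac12J_A-1\ge0\quad(j\text{ even}),\qquad v_j\le-\tfrac13J_A+\tfrac{31}{50}<0\quad(j\text{ odd}),\qquad v_{2\ell}\ge\tfrac12J_A.$$

Write $(X;Y)=Z^{-1}\int_0^\beta\mathrm{tr}(e^{-(\beta-t)H}Xe^{-tH}Y)\,dt$. Then $(S_1^-;[H,O])=\langle[S_1^-,O]\rangle$. As $\beta\to\infty$, only $M=0$ contributes to the right side, whose modulus is then at most $\lambda$.

After the Marshall sign change, $e^{-tH}$ has nonnegative entries. So all the terms $(S_1^-;v_jO_j)$ have the same sign. Keeping only $j=2\ell$ gives
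$$|(S_1^-;S^+_{2\ell})|\le C(3/4)^\ell.$$
The left side is half the time integral of the probability that the two end spins lie on one loop. They do so whenever they lie in one non-winding cluster, and winding clusters are negligible as $\beta\to\infty$. Lemma 2(c) therefore gives $e^{-1/\xi}\le\frac34$. ∎

### II. The dilute regime

**Theorem 3.** *Fix $J_A>1$ and $J_F<0$, and put $\Gamma=p\xi\ln(1/T)$. As $p\to0$, uniformly for $\Gamma$ in compact subsets of $(0,\infty)$,*
$$\chi=\frac{p\,(1+o(1))}{3T(1+\Gamma)^2}=\frac{1+o(1)}{3p\xi^2\,T\ln^2(\Omega/T)},\qquad\Omega=e^{1/(p\xi)}.\tag{7}$$

Put $N=1/(p\xi)$, so that $\beta=e^{\Gamma N}$. It suffices to treat sequences $p\to0$ along which $\Gamma$ converges, and we write $\Gamma$ also for the limit.

Steps 1–4 concern a finite open segment with a fixed number $n$ of impurities and $\Lambda=O(N)$ dimers. The *inner* run $k$, between impurities $k$ and $k+1$, has length $\ell_k$ with $p\ell_k\to y_k>0$. We assume that $y_1,\dots,y_{n-1},\Gamma$ are rationally independent. Constants may depend on these data. Steps 5 and 6 pass to the infinite chain.

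**Step 1: gates.** Let $h=\ln^2N$. A time window of length $h$ is a *gate* if two conditions hold within it:

- the weak bonds adjacent to impurities carry no bar;
- no cluster of a run joins its top to its bottom.

Only the $2n$ impurity lines traverse a gate. By finite energy and Lemmas 1 and 2(a), given all marks outside a window, it is a gate with probability at least
$$e^{-Cnh}(1-C\Lambda e^{-ch}).\tag{8}$$
These constants do not depend on the segment.

**Step 2: counting the low levels.** We use a form of the splitting method for Markov chains [19].

**Lemma 3.** *At most $3^n$ levels lie below $E_0+e^{-Ch}$.*

*Proof.* Consider a slab of three windows. Let $\mathcal E$ be the event that the outer two are gates and that, in the middle one, each impurity has a mark and the adjacent weak bonds are empty. Let $D$ be the event that, in the central unit time interval, the runs have no bridge and every run dimer has a cut.

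On $\mathcal E$, every loop meeting a run in the middle window closes inside the slab. So the run marks in that window affect $\hat\omega$ only through a factor $2$ per closed loop. The conditional probability $\pi$ of $D$, given all other marks, therefore depends only on the two gates.

Let $s$ be the probability of $D$ under the free measures of the runs in the middle window. Eq. (5) and Lemma 2(a) give $\frac12\le\pi/s\le1$. With $u=1_{\mathcal E}\,\pi/s$, we have
$$\mathcal S:=\int u\,\hat\omega\,d\rho=s^{-1}\int_{\mathcal E\cap D}\hat\omega\,d\rho .$$
The last integral is a tensor product over runs and impurities. Each run factor contains the projector onto the product of singlets, and each impurity factor contains the triplet projector. Hence $\operatorname{rank}\mathcal S\le3^n$.

The remainder $\mathcal R=e^{-3hH}-\mathcal S=\int(1-u)\hat\omega\,d\rho$ is self-adjoint by time reflection. Given the marks outside the slab, $u$ has mean at least $\delta=e^{-Ch}$, by Eq. (8) and finite energy. Stacking $2k$ slabs gives
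$$\mathrm{tr}\,\mathcal R^{2k}\le(1-\delta)^{2k}\,\mathrm{tr}\,e^{-6khH}.$$
Letting $k\to\infty$ yields $\|\mathcal R\|\le(1-\delta)e^{-3hE_0}$. The min–max principle finishes the proof. ∎

Call the levels below this threshold *low*.

**Step 3: the effective spin-1 chain.** Let $\mathbf I_1,\dots,\mathbf I_n$ be spin-1 operators. An operator has *type* $A\subset\{1,\dots,n-1\}$ if it commutes with $\mathbf I_1+\dots+\mathbf I_k$ for all $k\in\{1,\dots,n\}\setminus A$. A product of types $A$ and $A'$ has type $A\cup A'$. By Schur's lemma, type $\emptyset$ means scalar, and type $\{k\}$ means a polynomial in $\mathbf I_k\cdot\mathbf I_{k+1}$.

Call an $N$-dependent matrix $\mathcal H$ *admissible*, with exponents $y_k$ and cutoff $y_*<\min y_k$, if up to a scalar $\mathcal H=\sum_{A\ne\emptyset}\mathcal H_A$, where $\mathcal H_A$ has type $A$ and
$$\|\mathcal H_A\|\le\exp\Big[-Ny_*-N\sum_{k\in A}(y_k-y_*)+o(N)\Big],\tag{9}$$
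$$\mathcal H_{\{k\}}=K_k\big(\mathbf I_k\cdot\mathbf I_{k+1}+o(1)\big),\qquad K_k=e^{-Ny_k+o(N)}.\tag{10}$$
It need not be Hermitian.

**Lemma 4.** *There are exactly $3^n$ low levels. Some admissible matrix with exponents $y_k$ reproduces their spin quantum numbers exactly, and their differences up to factors $1+o(1)$.*

*Proof.* Fix $0<y_*<\min y_k$, and set $\tau=e^{\sqrt N}$ and $\tau'=e^{Ny_*}$. Let $V$ embed $(\mathbb C^3)^{\otimes n}$ by placing triplets on the impurities and singlets on all other dimers. For $t\in\{\tau,\tau'\}$ put $G(t)=V^\dagger e^{-tH}V$.

*Decomposition.* Let $\nu$ be the loop measure on $[0,t]$ in which run dimers are closed by cuts at both ends and impurity lines are closed periodically. Lemma 1 for rectangles and Eq. (8) apply to $\nu$.

A configuration pairs the $4n$ endpoints of the impurity lines. Up to normalization, $G(t)$ is the $\nu$-average of the operator of this pairing, projected onto triplets and multiplied by a weight in $[4^{-n},1]$. The weight removes the loops made by the periodic closure.

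Write $G=\sum_AG_A$, where $A$ is the set of crossed inner runs. No strand traverses an uncrossed run, so $G_A$ has type $A$. In particular $G_\emptyset$ is a positive scalar $g_t$. Applying Lemmas 1 and 2(b) to one run at a time gives
$$\|G_A\|/g_t\le e^{o(N)}\prod_{k\in A}te^{-Ny_k}.\tag{11}$$

*The nearest-neighbour term.* In $G_{\{k\}}$, either zero, two or four strands join impurities $k$ and $k+1$. Zero strands give the identity. Two give a projected bar, $\frac12-\frac12\mathbf I_k\cdot\mathbf I_{k+1}$.

Four strands require two distinct crossing clusters, since the outer boundary of one cluster traverses the run only twice. Reveal the clusters of the left end line from the bottom until one crosses, and apply Lemma 1 to the remainder. This shows that two crossings have probability at most $t^2e^{-2Ny_k+o(N)}$.

To bound the two-strand term from below, divide $[0,t]$ into slabs of three windows. In a slab, require the following:

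- the outer windows are gates;
- in the middle window, the weak bonds adjacent to impurities carry exactly two bars, one at each end of run $k$, both in the central unit interval;
- the end lines of run $k$ are uncut in that interval and are connected within the window.

By Eq. (8), finite energy, Lemma 1 and Lemma 2(c), this has conditional probability at least $e^{-Ny_k-o(N)}$. So it occurs in some slab with probability at least $te^{-Ny_k-o(N)}$.

Discard configurations with a second crossing of run $k$ or a crossing of another inner run. Their probability is exponentially smaller. In the remaining ones, the unique crossing cluster is confined by the gates and acts as one bar between impurities $k$ and $k+1$.

Follow an impurity line downward from the lower gate. It cannot traverse an inner run. It cannot return through the gate, because both lines of its impurity have the same orientation. So it ends at time $0$ on its own impurity. The same holds upward, and the pairing has exactly two joining strands. We conclude that
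$$G_{\{k\}}/g_t=\text{scalar}-\alpha_k\big(\mathbf I_k\cdot\mathbf I_{k+1}+o(1)\big),\qquad\alpha_k=te^{-Ny_k+o(N)}.\tag{12}$$

*Identification with the spectrum.* Consider the event that a unit time interval has a mark on every dimer and none on the weak bonds. Its operator is at most $e^{CN}VV^\dagger$ and is proportional to $VV^\dagger$. Its probability is at least $e^{-CN}$. Hence $g_t\ge e^{-CN}e^{-tE_0}$.

Let $W$ be $V$ followed by the projection onto the low levels, and put $\hat G(t)=W^\dagger e^{-tH}W/g_t$. Then
$$\|\hat G(t)-G(t)/g_t\|\le\exp(CN-te^{-Ch})\le e^{-N^2}.$$
Absorb this SU(2)-invariant error into the term with $A=\{1,\dots,n-1\}$. Since $\hat G=1+o(1)$, the map $W$ is injective. By Lemma 3 it is a bijection onto the low levels.

Now define
$$\mathcal H=\frac{1-\hat G(\tau)^{-1}\hat G(\tau')}{\tau'}=W^{-1}F(H)W,\qquad F(E)=\frac{1-(g_\tau/g_{\tau'})\,e^{-(\tau'-\tau)E}}{\tau'}.$$
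The Neumann series and Eq. (11) give Eq. (9). Eq. (12) and $\tau\ll\tau'$, by an exponential factor, give Eq. (10) with $K_k=\alpha_k(\tau')/\tau'$. Finally, $\tau'\|\mathcal H\|\to0$ implies $F'=1+o(1)$ across the low levels. ∎

**Step 4: decimation.** The next lemma is the rule of Refs. [1,2] with its errors controlled.

**Lemma 5.** *Let $\mathcal H$ be admissible, with a unique smallest exponent $y_j$. Its lowest $3^{n-2}$ levels, with their quantum numbers, are those of an admissible matrix on the spins other than $j,j+1$. The new cutoff is $y_j$, and the three exponents $y_{j-1},y_j,y_{j+1}$ are replaced by*
$$y'=y_{j-1}-y_j+y_{j+1}.\tag{13}$$
*At an end of the segment they are simply removed. All other levels lie at least $K_j/2$ higher.*

*Proof.* Multiply $\mathcal H_A$ by $\prod_{k\in A\setminus\{j\}}\zeta_k$, where $|\zeta_k|\le R_k=e^{N(y_k-y_j-\eta)}$ and $\eta>0$ is small. By Eq. (9), every term except $\mathcal H_{\{j\}}$ is $o(K_j)$ on this polydisc.

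After a shift, $\mathcal H_{\{j\}}$ vanishes on the singlet of spins $j,j+1$. Its other eigenvalues are $K_j(1+o(1))$ and $3K_j(1+o(1))$. Let $P$ be the singlet projector and $\Pi(\zeta)=P+o(1)$ the perturbed spectral projector. Bloch's effective matrix [20],
$$\mathcal H'(\zeta)=P\,\mathcal H(\zeta)\,\Pi(\zeta)P\,\big(P\Pi(\zeta)P\big)^{-1},$$
acts on the range of $P$. It is analytic, has norm $o(K_j)$, and is similar to the restriction of $\mathcal H(\zeta)$ to the range of $\Pi(\zeta)$. The similarity respects SU(2).

Let $\mathcal H'_A$ be the sum, at $\zeta=1$, of the Taylor terms containing exactly the variables in $A$. Cauchy's estimate gives $\|\mathcal H'_A\|\le CK_j\prod_{k\in A}R_k^{-1}$.

When $\zeta_k=0$, every operator involved commutes with $\mathbf I_1+\dots+\mathbf I_k$. So the type of $\mathcal H'_A$ consists of the unchanged links in $A$, together with the merged link only if $A$ contains both $j-1$ and $j+1$. Since $\eta$ is arbitrary, Eq. (9) follows with cutoff $y_j$.

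For an unchanged link, the term linear in $\zeta_k$ is $P(\mathcal H_{\{k\}}+\mathcal H_{\{j,k\}})P$, which has the form (10).

For the merged link, consider the coefficient of $\zeta_{j-1}\zeta_{j+1}$. Its first-order part is at most $K_{j-1}K_{j+1}e^{Ny_*+o(N)}$, which is negligible. For the second-order part, note that on the singlet $I^a_{j+1}=-I^a_j$ creates a triplet and $\langle I_j^aI_j^b\rangle=\frac23\delta_{ab}$. This gives
$$\frac43\frac{K_{j-1}K_{j+1}}{K_j}\big(\mathbf I_{j-1}\cdot\mathbf I_{j+2}+o(1)\big).$$
In both cases, every other Taylor term of that type has an extra factor $R_k^{-1}$ in its Cauchy bound. It is negligible for small $\eta$. ∎

Iterate Lemma 5 until no exponent below $\Gamma$ remains, and let $n_\Gamma$ be the number of surviving spins. Rational independence excludes ties.

The surviving levels lie within $o(T)$ of each other and carry the representation of $n_\Gamma$ free spins 1. All other low levels lie higher by much more than $T$. The levels that are not low have total relative weight at most $4^\Lambda\exp(-\beta e^{-Ch})$. Therefore
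$$\langle M^2\rangle_{\rm segment}\to\tfrac23\,n_\Gamma.\tag{14}$$

**Step 5: the infinite chain.** Let $m=\lceil a/p\rceil$, with $a$ a large constant. A wall now means a run of at least $4m$ dimers. Let $b$ be the bond after its first $2m$ dimers, and $B$ the annulus of $2m$ dimers centred on $b$. The bonds $b$ divide the chain into independent, identically distributed segments. For these, $n$ is geometric with bounded mean and $\overline{\Lambda^4}=O(N^4)$.

Call a wall *bad* if a cluster meeting $B$ has diameter at least $m/2$. By Lemmas 1 and 2(a), given the marks outside the wall, this has probability at most $Cm\beta e^{-cm}\le1/\beta$. The same holds after deleting $b$.

By Eq. (5), the conditional probability that $b$ is empty is independent of the marks outside $B$, up to a factor $1+O(1/\beta)$. By Bayes' rule, deleting $b$ changes the law of those marks by a density $1+O(1/\beta)$.

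Let $Q\le\Lambda^2$ be the contribution to $\frac14\sum w_\gamma^2$ of the loops lying strictly between two consecutive annuli. Its mean changes by $O(\Lambda^2/\beta)$ when the segment is isolated.

A loop meeting the annulus of a wall that is not bad has $w_\gamma=0$. So any winding loop not counted in some $Q$ is confined to the $k+1$ segments adjoining a string of $k\ge1$ bad walls. Such loops contribute at most $\sum_k\beta^{-k}O(k^2N^2)=o(1)$ per segment. Since $\overline\Lambda=\overline n/p$, the renewal theorem gives
$$T\chi=\frac p2\cdot\frac{\overline{\langle M^2\rangle}_{\rm segment}+o(1)}{\overline n}.\tag{15}$$

Realize the run lengths as $\lfloor y_k/|\ln(1-p)|\rfloor$, with independent exponential $y_k$ of mean $1$. Then Eq. (14) holds almost surely. It remains to check uniform integrability.

If a gate exists, then $\frac14\sum w_\gamma^2\le n^2$. For $n\le\sqrt N$ and $\Lambda\le N^2$, Eq. (8) shows that no gate exists with probability at most $\exp(-e^{\Gamma N-o(N)})$. The other segments have probability at most $Ce^{-c\sqrt N}$ and contribute $o(1)$ by the Cauchy–Schwarz inequality. Thus
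$$\frac{T\chi}{p}\to\frac13\,\frac{\overline{n_\Gamma}}{\overline n}.$$

**Step 6: the surviving fraction.** This is Fisher's fixed-point solution [2], which we derive through the extrema of a walk [6,21]. Starting at spin $k$, form the partial sums of $y_k-y_{k+1}+\cdots$ and of $y_{k-1}-y_{k-2}+\cdots$. We claim that the spin survives exactly when both sequences exceed $\Gamma$ before becoming negative.

The two spins removed by Eq. (13) fail this test. For any other spin, a decimation only deletes two partial sums lying between their neighbours, which does not change the outcome. When all exponents exceed $\Gamma$, every spin passes. This proves the claim. Walls have $y>\Gamma$, so they act in the test exactly as the ends of a segment do.

Let $f_\pm(v)$ be the probability of leaving $[0,\Gamma]$ at the top, starting from $v$ with an upward or downward step. Exponential steps give
$$f_+'=f_-'=f_+-f_-,\qquad f_+(\Gamma)=1,\qquad f_-(0)=0.$$
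Hence $f_+(v)=(1+v)/(1+\Gamma)$. The two directions are independent, so $\overline{n_\Gamma}/\overline n=f_+(0)^2=(1+\Gamma)^{-2}$. This proves Theorem 3. ∎

## 3. Conclusion and discussion

For every $J_A>1$ and $J_F<0$ we have proved the following.

(i) The chain is gapless for all $0<p<1$, and $\chi$ is bounded below by a power of $T$. As thresholds for the gap, the values $0.02$ and $0.71$ of Ref. [11] must be replaced by $0$ and $1$.

(ii) The susceptibility diverges for $0<p<p_*=1-e^{-1/\xi}$. At the couplings of the compound, this range contains $0<p<\frac14$.

(iii) In the dilute limit, $\chi$ obeys the RS law (7). Its amplitude and its scale $\Omega$ depend only on $p$ and $\xi$, and not on $J_F$.

Result (iii) also shows where the rare-cluster estimate [9] fails. That estimate would give $T\chi\propto e^{-\Gamma}$, whereas the true dependence is $(1+\Gamma)^{-2}$.

Two questions remain open. Theorem 3 takes $p\to0$ with $\Gamma$ in an arbitrarily large but fixed range. It does not establish Eq. (1) as $T\to0$ at fixed $p$, and it does not locate the RS–QG boundary reported near $p=0.35$. We also have no upper bound matching Theorem 2 near $p=1$.

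The crossing of susceptibility curves at $p=0.71$ in Ref. [11] cannot be a gap closing. It is naturally read as Hida's point $z=1$. As a non-rigorous check, lowest-order perturbation theory gives $e^{-1/\xi}\approx1/(2J_A)$, so $p_*\approx0.75$ for $J_A=2$. For the same reason, the thresholds $x=0.44$ and $0.87$ measured in the compound [8] cannot be gap closings of the single chain (3). Within that description they must be crossovers, or they must involve additional terms such as interchain coupling.
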